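\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\zs}{z^\star}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator*{\argmin}{argmin}

\title{Hidden Potential of the Alternating Direction Method of Multipliers\\ and Optimal Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

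\begin{document}
\maketitle

\begin{abstract}
Without smoothness or strong convexity, accelerated forms of the alternating direction method of multipliers (ADMM) converge at the rate $1/k$. Nesterov's momentum, which would give $1/k^2$, fails because the iterates spiral. We determine the price of these spirals. For every linear or convex quadratic program, and more generally whenever both objective terms are sums of convex functions of linear forms, there is a convex function of which each ADMM residual $v$ is a $\kappa\norm{v}^2$-subgradient. The constant $\kappa$ is at most the cotangent of the smallest Friedrichs angle that the problem admits, whatever the costs, the right-hand side and the penalty. Momentum applied once every $O(1+\kappa)$ steps then gives the rate $O((1+\kappa)/k^2)$, with a fixed penalty and a constant number of stored vectors. Under an error bound with modulus $\mu$, it lowers the cost of halving the error from $1/\mu$ to $\sqrt{(1+\kappa)/\mu}$. We prove that no extrapolation method improves either bound. The results extend to every piecewise affine averaged iteration.
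\end{abstract}

\section{Introduction}

We study the two-block problem
\begin{equation}\label{eq:P}\tag{$\mathcal P$}
\min_{x\in\bbR^n,\,y\in\bbR^m} R(x)+J(y)\quad\text{subject to}\quad Ax+By=b
\end{equation}
under three standing assumptions.
\begin{itemize}
\item[(A.1)] $R$ and $J$ are proper, closed and convex.
\item[(A.2)] $A:\bbR^n\to\bbR^p$ and $B:\bbR^m\to\bbR^p$ are linear and injective.
\item[(A.3)] The Lagrangian $R(x)+J(y)+\ip{\psi}{Ax+By-b}$ has a saddle point.
\end{itemize}
Fix a penalty $\gamma>0$. One step of ADMM is the map $z\mapsto T(z)$ on $\bbR^p$ defined by
\begin{equation}\label{eq:admm}
\begin{aligned}
y&=\argmin_{y'}\ J(y')+\tfrac\gamma2\norm{By'-b+z/\gamma}^2, &\quad \psi&=z+\gamma(By-b),\\
x&=\argmin_{x'}\ R(x')+\tfrac\gamma2\norm{Ax'-(z-2\psi)/\gamma}^2, & T(z)&=\psi+\gamma Ax.
\end{aligned}
\end{equation}
This is the Douglas--Rachford operator of the dual problem. It is firmly non-expansive \cite{EB}, and its fixed points are the vectors $\zs=\psi^\star+\gamma Ax^\star$ formed from saddle points. The residual $v=F(z):=z-T(z)$ measures the violation of the optimality conditions, since
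\begin{equation}\label{eq:kkt}
Ax+By-b=-v/\gamma,\qquad -A^\top(\psi-v)\in\partial R(x),\qquad -B^\top\psi\in\partial J(y).
\end{equation}
By an \emph{extrapolation method} we mean any scheme that evaluates $T$ at points
\begin{equation}\label{eq:span}
z_k\in z_0+\Span\{F(z_0),\dots,F(z_{k-1})\},
\end{equation}
with arbitrary coefficients. Inertial ADMM, Halpern's iteration, Anderson acceleration and polynomial extrapolation all have this form.

Poon and Liang \cite{PL} showed that for polyhedral $R$ and $J$ the iterates eventually follow a spiral governed by a Friedrichs angle. They found that momentum helps along straight lines and fails along spirals, and they proposed an extrapolation scheme whose acceleration guarantee applies once the iteration has become linear. They also noted that a rate $1/k^2$ was available only for a continuous-time model of ADMM. This leaves a global question: by how much can extrapolation accelerate ADMM on a non-smooth problem, counting from the first iteration?

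\subsection{Contributions}

We attach to $T$ a number $\kappa\in[0,\infty]$, its \emph{twist}, and answer the question in terms of it.
\begin{itemize}
\item \emph{A hidden potential.} If the twist is finite, then $F(z)$ is a $\kappa\norm{F(z)}^2$-subgradient of one convex function, at every $z$. The twist is bounded by a quantity computed from the local linearizations of $T$ (Theorem~\ref{thm:global}). It is finite for every piecewise affine $T$. For ADMM on sums of convex functions of linear forms, it is at most the cotangent of the smallest Friedrichs angle (Theorem~\ref{thm:admm}). No non-degeneracy is assumed.
\item \emph{The optimal rate.} With $D=\dist(z_0,\Fix T)$, the best residual that extrapolation can guarantee after $k$ steps is, up to absolute constants,
\[
D\,\min\Big\{\frac1k,\ \frac{1+\kappa}{k^2}\Big\}
\]
(Theorems~\ref{thm:lower} and~\ref{thm:upper}). The two extremes are Nesterov's rate, $\kappa=0$, and Halpern's rate, $\kappa=\infty$.
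\item \emph{Faster linear convergence.} If $\norm{F(z)}\ge\mu\dist(z,\Fix T)$, then $O(\min\{1/\mu,\sqrt{(1+\kappa)/\mu}\})$ steps halve the distance to the solutions (Theorem~\ref{thm:linear}). This is optimal too.
\end{itemize}
To our knowledge, this is the first $O(1/k^2)$ guarantee for ADMM with a fixed penalty when neither term is smooth or strongly convex.

\subsection{Related works}

Halpern's iteration achieves the residual $D/k$ for every firmly non-expansive map \cite{Lieder,Kim}, and this is optimal in that class \cite{PR}. With restarts, it halves the error in $O(1/\mu)$ steps, which is optimal if nothing but $\mu$ is specified \cite{AHLL,LY2}. Faster rates for ADMM have relied on strong convexity \cite{GOSB}, or on a smooth quadratic term, for which a convex envelope function exists \cite{PSB}. In general there is no exact potential, since Douglas--Rachford operators need not be proximal mappings \cite{BSW}.

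The Friedrichs angle entered through the local theory \cite{BBNPW,PL}. Local linear convergence for conic programs is studied in \cite{DLY}, and the long slow phases that can precede it in \cite{LY1,KY}. Recent work on adaptive schemes gives finite recovery on affine subspaces \cite{CL}, globalizations of Anderson acceleration \cite{BL}, and local superlinear convergence through online scaling \cite{ZGU}. For linear operators, rates between $1/k$ and $1/k^2$ can be read from the shape of the spectrum \cite{ASMLG}. The twist plays a similar role for non-linear maps.

For linear programs, the smallest Friedrichs angle is closely related to the condition number $\bar\chi$ of \cite{Stewart,VY}. Cole, Hertrich, Tao and V\'egh \cite{CHTV} gave a first-order method whose cost is polynomial in the dimension and in a related condition number, and polylogarithmic in the accuracy. For linear programs, this dependence on the accuracy is better than ours. Their method fixes variables and changes the problem as it runs. Ours only extrapolates the given iteration, has no explicit dependence on the dimension, and covers non-linear objectives.

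We borrow several tools. The potential is built by Rockafellar's chain formula \cite{Rock}. The passage from local to global is close in spirit to the theorem of Saks and Yu \cite{SY} that finitely valued monotone maps are cyclically monotone. The algorithm approximates resolvents by Halpern's iteration, as in \cite{Diak}. Its first phase is the accelerated inexact proximal method of \cite{Guler,MS}. Its second phase is an error-tolerant form of the methods of \cite{KF,LPR}, and the idea of chaining two such phases is from \cite{NGGD}. The lower bound inserts a delay line into the classical tridiagonal example; see \cite{Nem} for the symmetric case. The new ingredient is the existence of the potential, which makes these tools applicable.

\paragraph{Notations} Norms are Euclidean for vectors and spectral for matrices, and $M^+$ is the pseudo-inverse of $M$. Unless \eqref{eq:P} is mentioned, $T$ is any firmly non-expansive map on $\bbR^p$. Equivalently, $2T-\Id$ is non-expansive, or $F=\Id-T$ satisfies $\ip{F(z)-F(z')}{z-z'}\ge\norm{F(z)-F(z')}^2$. A map is \emph{piecewise affine} if at each point it agrees with one of finitely many affine maps.

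\paragraph{Organization} Section~\ref{sec:traj} constructs the potential. Section~\ref{sec:limit} gives the lower bounds, and Section~\ref{sec:acc} a method that attains them. Section~\ref{sec:disc} discusses extensions and limitations. The proofs are in the appendix.

\section{Trajectory of ADMM}\label{sec:traj}

\subsection{Twist}

A map is a subgradient field of a convex function exactly when its circulation around every cycle is non-positive. We allow a defect proportional to the squared residual.

\begin{definition}[Twist]
The twist of $T$ is the least $\kappa\in[0,\infty]$ such that every cycle $z_1,\dots,z_N,z_{N+1}=z_1$ satisfies
\begin{equation}\label{eq:cycle}
\sum_{i=1}^N\ip{F(z_i)}{z_{i+1}-z_i}\le\kappa\sum_{i=1}^N\norm{F(z_i)}^2 .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:pot}
Suppose $\Fix T\ne\emptyset$ and let $\kappa<\infty$. The twist of $T$ is at most $\kappa$ if and only if there is a convex function $\Psi:\bbR^p\to\bbR$ with
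\begin{equation}\label{eq:pot}
\Psi(z')\ge\Psi(z)+\ip{F(z)}{z'-z}-\kappa\norm{F(z)}^2\qquad\text{for all }z,z'.
\end{equation}
In that case the minimizers of $\Psi$ are the fixed points of $T$.
\end{proposition}

We normalize $\min\Psi=0$. The algorithm will never evaluate $\Psi$.

\subsection{From local linearizations to a global potential}

Since $F$ is Lipschitz, it has a Jacobian $M=F'(z)$ almost everywhere. Define the \emph{local twist}
\[
\kappa(M):=\tfrac12\norm{M^+-(M^+)^\top}.
\]
It involves the skew part of the \emph{inverse}. A slow direction in which $M$ is symmetric contributes nothing, however slow it is. A slow rotation contributes about its period.

\begin{theorem}\label{thm:global}
If $\kappa(F'(z))\le\kappa$ for almost every $z$, then the twist of $T$ is at most $\kappa$. In particular, every piecewise affine $T$ has finite twist, with a bound that depends only on the linear parts of its pieces.
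\end{theorem}

\subsection{Twist of ADMM}

Suppose now that
\begin{equation}\label{eq:class}
R(x)=\ip{c_0}{x}+\sum_{i=1}^{N_R}\varphi_i(\ip{c_i}{x}),\qquad
J(y)=\ip{d_0}{y}+\sum_{j=1}^{N_J}\chi_j(\ip{d_j}{y}),
\end{equation}
where $\varphi_i,\chi_j$ are arbitrary proper closed convex functions of one variable. Indicators of points and intervals are allowed. The class contains linear programs, convex quadratic programs, the LASSO, anisotropic total variation, support vector machines, logistic regression, and network flows with separable convex costs.

For $I\subset\{1,\dots,N_R\}$ and $I'\subset\{1,\dots,N_J\}$, put
\[
U_I=A\{x:\ip{c_i}{x}=0\text{ for }i\in I\},\qquad V_{I'}=B\{y:\ip{d_j}{y}=0\text{ for }j\in I'\}.
\]
Let $\alpha_{\min}$ be the smallest non-zero principal angle between any $U_I$ and any $V_{I'}$, or $\pi/2$ if there is none. When the $\varphi_i$ and $\chi_j$ are piecewise linear, these subspaces include the ones in the local analysis of \cite{PL}, for every possible active set.

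\begin{theorem}\label{thm:admm}
Under (A.1), (A.2) and \eqref{eq:class}, the twist of the ADMM map \eqref{eq:admm} is at most $\cot\alpha_{\min}$.
\end{theorem}

\begin{remark}
The bound does not depend on $\gamma$, $b$, $c_0$, $d_0$, or the functions $\varphi_i$ and $\chi_j$. It is therefore uniform over a parametric family with fixed matrices, including its degenerate members. It is also nearly attained: for two lines in the plane at angle $\alpha$, a square cycle centred at the origin shows that the twist is at least $\cot\alpha-1$.
\end{remark}

\begin{remark}[Flows and transport]
Let $A=\Id$ and $B=-\Id$. Let $R$ be separable, and let $J$ be the indicator of $\{Hy=f\}$ with $H$ totally unimodular. Then the twist is at most $n$.

To see this, let $V$ be the kernel of some rows of $H$, let $U=\{x:x_I=0\}$, and take $x\in V$ orthogonal to $U\cap V$. Write $x$ as a sign-conformal sum of positive multiples of circuits, whose entries lie in $\{0,\pm1\}$. Drop the circuits that lie in $U$. The remaining sum $x'$ satisfies $x-x'\in U\cap V$ and $\norm{x'}_\infty\le\norm{x_I}_1$. Hence $\norm x\le\norm{x'}\le n\norm{x_I}$, which gives $\sin\alpha_{\min}\ge1/n$.
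\end{remark}

The potential describes the whole trajectory, before as well as after the active set is identified.

\begin{corollary}\label{cor:flow}
Let $\Psi$ satisfy \eqref{eq:pot} and let $z_{k+1}=T(z_k)$. Let $Z$ solve $\dot Z\in-\partial\Psi(Z)$ with $Z(0)=z_0$. Then
\[
\norm{z_k-Z(k)}^2\le(1+2\kappa)\sum_{j<k}\norm{F(z_j)}^2\le(1+2\kappa)\,k\,\norm{F(z_0)}^2 .
\]
\end{corollary}

In $k$ steps the iterates can travel a distance $k\norm{F(z_0)}$. On that scale, they follow a steepest descent curve up to an error $\sqrt{(1+2\kappa)/k}$. This suggests applying momentum on the time scale $1+\kappa$, and not at every step.

\section{The limit of acceleration}\label{sec:limit}

We first show what cannot be achieved, by any choice of coefficients and with any amount of memory.

\begin{theorem}\label{thm:lower}
In both statements, the instance is an equality-constrained convex quadratic program of the form \eqref{eq:P}, with $A=\Id$, $B=-\Id$, $b=0$ and $\gamma=1$. Its ADMM map has a unique fixed point $\zs$. The bounds hold for every sequence \eqref{eq:span} with $z_0=0$, and $D=\norm{\zs}>0$.
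\begin{enumerate}
\item[\rm(i)] For every $\kappa\ge0$ and $k\ge1$, there is an instance of twist at most $\kappa$ on which
\[
\norm{F(z_k)}\ge\frac{D}{100}\min\Big\{\frac1k,\frac{1+\kappa}{k^2}\Big\}.
\]
\item[\rm(ii)] Let $\kappa\ge0$ and $K\ge1$ be integers, and put $\mu=1/(18(1+\kappa)K^2)$. There is an instance of twist at most $\kappa$, with $\norm{F(z)}\ge\mu\norm{z-\zs}$ for all $z$, on which $\norm{z_k-\zs}\ge D/3$ for all $k\le\sqrt{(1+\kappa)/(18\mu)}$.
\end{enumerate}
\end{theorem}

For $k\le1+\kappa$, statement (i) is the usual $1/k$ barrier. It leaves room for a gain only after about $1+\kappa$ steps.

\section{Optimal acceleration for ADMM}\label{sec:acc}

The method works in blocks. Each block runs Halpern's iteration from an anchor $\bar z$ and approximately solves $z+\tau F(z)=\bar z$. Momentum acts only on the anchors.

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
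\textbf{Algorithm 1: ADMM with extrapolated anchors}

\smallskip
\textbf{Input:} a point $z_0$ and integers $\tau\ge2$, $K\ge1$. Put $\ell=10(\tau+2)$.

\smallskip
\textbf{Block}$(\bar z)$\textbf{:} set $u_0=\bar z$, and for $i=0,\dots,\ell-2$,
\[
u_{i+1}=\frac{1}{i+2}\,\bar z+\frac{i+1}{i+2}\cdot\frac{2\bar z+\tau\,(2T(u_i)-u_i)}{\tau+2}.
\]
Return $z=u_{\ell-1}$ and $v=F(z)$.

\smallskip
\textbf{Phase I.} Set $q_0=z_0$. For $j=1,\dots,K$,
\[
\bar z_j=\frac{(j-1)z_{j-1}+2q_{j-1}}{j+1},\qquad (z_j,v_j)=\mathrm{Block}(\bar z_j),\qquad q_j=q_{j-1}-\frac{\tau j}{2}\,v_j .
\]
\textbf{Phase II.} Rename the last point $z_0$, and set $w_0=z_0$ and $s_1=0$. For $j=1,\dots,K$, with $\nu=K-j+16$,
\begin{gather*}
\beta_j=\nu(\nu+1)+\tfrac14\nu(\nu-1)(\nu-16),\qquad \delta_j=2/(\nu^3-\nu),\\
\bar z_j=w_{j-1}-\tau\beta_js_j,\qquad (z_j,v_j)=\mathrm{Block}(\bar z_j),\qquad w_j=\bar z_j-\tau v_j,\qquad s_{j+1}=s_j+\delta_jv_j .
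\end{gather*}
\textbf{Output:} $\hat z=z_K$.
\end{minipage}}

\medskip
This is an extrapolation method. It evaluates $T$ exactly $20K(\tau+2)$ times and stores a constant number of vectors. Phase I decreases the potential. Phase II converts a small potential into a small residual.

\subsection{Acceleration guarantee}

\begin{theorem}\label{thm:upper}
Let $T$ have twist at most $\kappa$, let $\zs\in\Fix T$, and put $D=\norm{z_0-\zs}$. If $\tau\ge\max\{2,8\kappa\}$, then Algorithm 1 returns a point with
\[
\norm{F(\hat z)}\le\frac{47\,D}{\tau K^2},\qquad \norm{\hat z-\zs}\le7D .
\]
Consequently, for each $k\ge1$ there is an extrapolation method that uses at most $k$ evaluations and returns a point $\hat z$ within $7D$ of $\zs$ such that
\[
\norm{F(\hat z)}\le C\,D\min\Big\{\frac1k,\frac{1+\kappa}{k^2}\Big\},
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{corollary}\label{cor:admm}
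Assume (A.1)--(A.3) and \eqref{eq:class}. Let $(x^\star,y^\star,\psi^\star)$ be a saddle point, and put $D=\norm{z_0-\psi^\star-\gamma Ax^\star}$. With at most $k$ ADMM steps at the fixed penalty $\gamma$, one obtains $(x,y,\psi)$ satisfying \eqref{eq:kkt} with
\[
\norm v\le C\,\frac{(1+\cot\alpha_{\min})\,D}{k^2},\qquad
|R(x)+J(y)-R(x^\star)-J(y^\star)|\le\frac{\norm{\psi^\star}+7D}{\gamma}\,\norm v .
\]
\end{corollary}

\begin{remark}[Unknown twist]
Run Algorithm 1 with budget $k$ for each $\tau=2,4,8,\dots\le k/40$, run Halpern's iteration as well, and keep the point with the smallest residual. This gives the residual bound of Theorem~\ref{thm:upper} with $O(k\log(2k))$ evaluations, without knowing $\kappa$ or $D$.
\end{remark}

\subsection{Linear convergence}

\begin{theorem}\label{thm:linear}
Let $T$ have twist at most $\kappa$, and put $D=\dist(z_0,\Fix T)$. Suppose that
\begin{equation}\label{eq:eb}
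\norm{F(z)}\ge\mu\dist(z,\Fix T)\qquad\text{whenever }\norm{z-z_0}\le16D,
\end{equation}
where $0<\mu\le1$. Restart Algorithm 1 from its own output, with $\tau=\lceil8\kappa\rceil+2$ and $K=\lceil10/\sqrt{\mu\tau}\rceil$. Then every run at least halves the distance to $\Fix T$. If $1+\kappa\le1/\mu$, the distance $\varepsilon D$, for $0<\varepsilon\le1/2$, is reached after
\[
O\Big(\sqrt{\frac{1+\kappa}{\mu}}\,\log\frac1\varepsilon\Big)
\]
evaluations.
\end{theorem}

If $1+\kappa>1/\mu$, one uses restarted Halpern iteration, which needs $O(1/\mu)$ steps per halving. Every piecewise affine $T$ with a fixed point satisfies \eqref{eq:eb} for some $\mu>0$ \cite{Robinson}.

\begin{remark}
The constants $\mu$ and $\kappa$ can be very far apart. Consider $\min\delta x_1$ subject to $x_1+x_2=1$ and $x\ge0$, with $0<\delta<1$. Let $J$ be the indicator of the orthant and $\gamma=1$. Theorem~\ref{thm:admm} gives $\kappa\le1$. With $y=\max(z,0)$ and $s=y-z$, one computes
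\[
2\norm{F(z)}^2=(y_1+y_2-1)^2+(s_1-s_2-\delta)^2,\qquad \zs=(-\delta,1).
\]
The residual at $z_0=(1,0)$ is $\delta/\sqrt2$. Any point with a smaller residual satisfies $\norm{F(z)}=\norm{z-\zs}/\sqrt2$. So $\mu$ is of order $\delta$. From $z_0$, ADMM needs at least $1/\delta$ steps to halve the error, while Theorem~\ref{thm:linear} needs $O(1/\sqrt\delta)$.
\end{remark}

\section{Discussions}\label{sec:disc}

\paragraph{Other first-order methods} Theorems~\ref{thm:global}, \ref{thm:upper} and~\ref{thm:linear} do not use the form of ADMM, and they hold in any inner product. If $S$ is $\theta$-averaged, they apply to $T=\Id-(\Id-S)/(2\theta)$. Hence every piecewise affine averaged iteration with a fixed point can be accelerated to $O(1/k^2)$, with a constant determined by its linear parts. This covers relaxed ADMM, the primal-dual hybrid gradient method and three-operator splitting on piecewise linear-quadratic problems, for step sizes that make these maps averaged.

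\paragraph{Smooth terms} Let $A=\Id$ and $B=-\Id$. Let $R$ and $J$ be quadratic, with Hessians $H_R$ and $H_J$ whose sum is invertible. Eliminating $x$ and $y$ from \eqref{eq:admm} gives
\[
M^{-1}=(\Id+H_J/\gamma)\,\gamma(H_R+H_J)^{-1}(\Id+H_R/\gamma).
\]
Therefore $\kappa(M)=\norm{W-W^\top}$, where $W=(H_R+H_J)^{-1}H_R$. The local twist vanishes exactly when the Hessians commute. Unlike the distinction between lines and spirals in \cite{PL}, it does not depend on $\gamma$.

\paragraph{Limitations} The angle $\alpha_{\min}$ is a minimum over all active sets, and it can be exponentially small in the dimension. Theorem~\ref{thm:lower} shows that the dependence on the twist cannot be removed, but the twist of a given instance may be far below $\cot\alpha_{\min}$. Theorem~\ref{thm:admm} does not cover curved non-smooth terms such as the group or nuclear norm, and we make no claim that their twist is finite. We have not optimized the constants, and we report no numerical experiments.

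\section{Conclusions}

For a large class of non-smooth problems, ADMM is an inexact gradient method for a convex function, and the size of the inexactness is set by the angles that produce its spirals. The spirals delay Nesterov's acceleration by about $1+\kappa$ steps but do not prevent it, and the resulting rate is the best that extrapolation can achieve. Bounding the twist for curved cones, or for typical rather than worst active sets, remains open.

\appendix
\section*{Appendix}

Section~\ref{app:pre} collects three lemmas. Sections~\ref{app:traj}, \ref{app:limit} and~\ref{app:acc} prove the results of Sections~\ref{sec:traj}, \ref{sec:limit} and~\ref{sec:acc}, in that order.

\section{Preparatory materials}\label{app:pre}

\begin{lemma}[{\cite{Lieder}}]\label{lem:halpern}
Let $G$ be non-expansive with a fixed point $u^\star$, and let $u_{i+1}=\frac1{i+2}u_0+\frac{i+1}{i+2}G(u_i)$. Then $\norm{u_i-G(u_i)}\le2\norm{u_0-u^\star}/(i+1)$.
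\end{lemma}

\begin{lemma}\label{lem:matrix}
Let $M$ satisfy $\ip{M\xi}{\xi}\ge0$ for all $\xi$, and let $\epsilon>0$. Then $N=(M+\epsilon\Id)^{-1}$ satisfies $\norm{N-N^\top}\le2\kappa(M)$.
\end{lemma}

\begin{proof}
If $M\xi=0$, expanding $\ip{M(\xi+t\eta)}{\xi+t\eta}\ge0$ in $t$ gives $M^\top\xi=0$. Thus $\ker M=\ker M^\top$. The form $\omega(\xi,\eta)=\ip{M\xi}{\eta}-\ip{\xi}{M\eta}$ is therefore unchanged when $\xi$ and $\eta$ are replaced by $M^+M\xi$ and $M^+M\eta$. Hence
\[
|\omega(\xi,\eta)|\le2\kappa(M)\norm{M\xi}\norm{M\eta}.
\]
Take $\xi=Na$ and $\eta=Na'$. Then $\omega(\xi,\eta)=\ip{a}{Na'}-\ip{Na}{a'}$. Moreover, $\norm{M\xi}\le\norm{(M+\epsilon\Id)\xi}=\norm a$ because $\ip{M\xi}{\xi}\ge0$, and likewise $\norm{M\eta}\le\norm{a'}$.
\end{proof}

\begin{lemma}\label{lem:angle}
Let $P_1$ and $P_2$ be the orthogonal projections onto two subspaces, and let $\alpha$ be their smallest non-zero principal angle, or $\pi/2$ if there is none. Then $\kappa(P_1+P_2-2P_1P_2)=\cot\alpha$.
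\end{lemma}

\begin{proof}
Principal vectors split the space orthogonally into lines and planes that are invariant under both projections, with one plane for each principal angle $\theta\in(0,\pi/2)$. On each line, $M=P_1+P_2-2P_1P_2$ equals $0$ or $1$. On each plane, in a suitable orthonormal basis,
\[
M=\sin\theta\begin{pmatrix}\sin\theta&\cos\theta\\-\cos\theta&\sin\theta\end{pmatrix},\qquad
M^{-1}=\begin{pmatrix}1&-\cot\theta\\ \cot\theta&1\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Trajectory of ADMM}\label{app:traj}

\begin{proof}[Proof of Proposition~\ref{prop:pot}]
Summing \eqref{eq:pot} around a cycle gives \eqref{eq:cycle}. Conversely, fix $\zs\in\Fix T$ and define
\[
\Psi(z)=\sup\sum_{i=0}^{N}\Big(\ip{F(z_i)}{z_{i+1}-z_i}-\kappa\norm{F(z_i)}^2\Big),
\]
where the supremum is over all finite chains with $z_0=\zs$ and $z_{N+1}=z$. This is a supremum of affine functions of $z$, so it is convex. The chain with $N=0$ gives $\Psi\ge0$, and \eqref{eq:cycle} gives $\Psi(\zs)=0$. Extending a chain that ends at $z$ by the point $z'$ proves \eqref{eq:pot}. Taking $z'=\zs$ there shows that $\Psi(z)$ is finite.

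By \eqref{eq:pot}, every fixed point minimizes $\Psi$. Now let $z$ be a minimizer, take $t>\kappa$, and solve $z'+tF(z')=z$. Then \eqref{eq:pot} gives $\Psi(z)\ge\Psi(z')+(t-\kappa)\norm{F(z')}^2$. So $F(z')=0$ and $z=z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The idea is to integrate in the space of residuals.

\paragraph{1. Inversion}
For $\epsilon>0$, the map $F_\epsilon=F+\epsilon\Id$ is Lipschitz and strongly monotone, so it is a bi-Lipschitz bijection of $\bbR^p$. Its inverse is monotone. At almost every point, the Jacobian of the inverse is $(M+\epsilon\Id)^{-1}$ for a Jacobian $M$ of $F$ with $\kappa(M)\le\kappa$.

Let $G$ be the convolution of $F_\epsilon^{-1}$ with a smooth, compactly supported probability density. Then $G$ is smooth and monotone. By Lemma~\ref{lem:matrix}, the skew matrices $\Sigma(v)=G'(v)-G'(v)^\top$ satisfy $\norm{\Sigma(v)}\le2\kappa$.

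\paragraph{2. Radial integration}
Put $h(v)=\int_0^1\ip{G(tv)}{v}\,dt$. We have
\[
\nabla h(v)=\int_0^1\big(G(tv)+tG'(tv)^\top v\big)\,dt,\qquad G(v)=\int_0^1\big(G(tv)+tG'(tv)v\big)\,dt,
\]
and so $G(v)-\nabla h(v)=\int_0^1t\,\Sigma(tv)v\,dt$.

Fix $v$ and $v'$, and let $v_s=v+s(v'-v)$ for $s\in[0,1]$. Every skew matrix $\Sigma$ satisfies $\ip{\Sigma v_s}{v'-v}=\ip{\Sigma v}{v'}$. Therefore
\[
|\ip{G(v_s)-\nabla h(v_s)}{v'-v}|\le\kappa\norm v\norm{v'}.
\]
Monotonicity gives $\ip{G(v_s)}{v'-v}\ge\ip{G(v)}{v'-v}$. Integrating in $s$, we obtain
\begin{equation}\label{eq:h}
h(v')\ge h(v)+\ip{G(v)}{v'-v}-\kappa\norm v\norm{v'} .
\end{equation}

\paragraph{3. Cycles}
Given a cycle $(z_i)$, put $v_i=F_\epsilon(z_i)$. Sum \eqref{eq:h} over the pairs $(v,v')=(v_{i+1},v_i)$. The values of $h$ cancel, leaving
\[
\sum_i\ip{G(v_{i+1})}{v_i-v_{i+1}}\le\kappa\sum_i\norm{v_i}\norm{v_{i+1}}\le\kappa\sum_i\norm{v_i}^2 .
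\]
As the support of the density shrinks to the origin, $G(v_{i+1})\to z_{i+1}$, and the left side tends to $\sum_i\ip{v_i}{z_{i+1}-z_i}$. Letting $\epsilon\to0$ proves \eqref{eq:cycle}.

Finally, two Lipschitz maps have the same Jacobian at almost every point of the set where they agree. So the Jacobian of a piecewise affine $F$ is almost everywhere one of finitely many matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:admm}]
For $w\in\bbR^p$, let $x(w)$ minimize $R(x)+\frac\gamma2\norm{Ax-w}^2$. It is unique by (A.2), and monotonicity of $\partial R$ makes $w\mapsto Ax(w)$ non-expansive. Define $y(w)$ in the same way from $J$ and $B$.

\paragraph{1. Piecewise linear functions}
Suppose first that all $\varphi_i$ and $\chi_j$ are finite and piecewise linear. The \emph{pattern} of $x$ records, for each $i$, which breakpoint or open interval between breakpoints contains $\ip{c_i}{x}$. Let $I$ be the set of indices at breakpoints.

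The points with a given pattern form a relatively open subset of an affine space with direction $\{x:\ip{c_i}{x}=0,\ i\in I\}$, and $R$ is affine on this subset. If $x(w)$ has that pattern, it minimizes the corresponding quadratic locally, and hence on the whole affine space. Thus $Ax(w)=P_1w+\text{const}$, where $P_1$ projects onto $U_I$ and the constant depends only on the pattern. In the same way, $By(w)=P_2w+\text{const}$, where $P_2$ projects onto some $V_{I'}$.

For a fixed pair of patterns, \eqref{eq:admm} now gives, up to constants, $\psi=(\Id-P_2)z$ and $\gamma Ax=P_1(2P_2-\Id)z$. So $F$ is piecewise affine with linear parts $P_1+P_2-2P_1P_2$. Lemma~\ref{lem:angle} and Theorem~\ref{thm:global} give \eqref{eq:cycle} with $\kappa=\cot\alpha_{\min}$.

\paragraph{2. General functions}
Each $\varphi_i$ is the pointwise limit of an increasing sequence of maxima of finitely many affine functions. This gives functions $R_t\uparrow R$, $t=1,2,\dots$, of the type treated in step 1 and with the same vectors $c_i$.

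Fix $w$, put $g(x)=\frac\gamma2\norm{Ax-w}^2$, and let $x_t$ minimize $R_t+g$. The sequence is bounded, because $R_1+g$ is coercive and $(R_1+g)(x_t)\le\min(R+g)$. Any cluster point $\bar x$ satisfies $(R_{t'}+g)(\bar x)\le\min(R+g)$ for every $t'$, so $\bar x=x(w)$. Hence $x_t\to x(w)$.

The same holds for $J$. Since the maps $w\mapsto Ax_t(w)$ are non-expansive, the corresponding ADMM maps converge pointwise to $T$. Inequality \eqref{eq:cycle} passes to the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
The flow exists, and $\Psi(Z(t))$ is non-increasing \cite{Brezis}. By convexity, $\frac{d}{dt}\norm{Z-z_j}^2\le2(\Psi(z_j)-\Psi(Z))$. Integrate over $[j,j+1]$ and write $u=Z(j+1)$. This gives
\[
\norm{z_j-u}^2\le\norm{z_j-Z(j)}^2+2(\Psi(z_j)-\Psi(u)).
\]
On the other hand, $z_{j+1}=z_j-F(z_j)$ and \eqref{eq:pot} give
\[
\norm{z_{j+1}-u}^2\le\norm{z_j-u}^2+2(\Psi(u)-\Psi(z_j))+(1+2\kappa)\norm{F(z_j)}^2 .
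\]
Add the two inequalities and sum over $j$. The last bound in the statement holds because $\norm{F(z_j)}$ is non-increasing.
\end{proof}

\section{The limit of acceleration}\label{app:limit}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use one family of instances, with integer parameters $r\ge1$ and $d\ge2$.

\paragraph{1. The instance}
Let $\Lambda=\frac14\,\mathrm{tridiag}(-1,2,-1)\in\bbR^{d\times d}$, $S=\Id-\Lambda$ and $h=e_1/4$. The eigenvalues of $\Lambda$ lie in $[(d+1)^{-2},1)$. On vectors $z=(z^0,\dots,z^{r-1})\in(\bbR^d)^r$, define
\[
N_1z=(z^{r-1},\dots,z^0),\qquad N_2z=(z^{r-2},\dots,z^0,\ Sz^{r-1}+h).
\]
Let $R$ be the indicator of $\{x:N_1x=x\}$. Let $J$ be the indicator of $\{y:y^j=y^{r-2-j},\ 0\le j\le r-2\}$ plus the convex quadratic
\[
\tfrac12\ip{y^{r-1}}{(2(\Id+S)^{-1}-\Id)y^{r-1}}-\ip{(\Id+S)^{-1}h}{y^{r-1}} .
\]
Then $2\prox_R-\Id=N_1$ and $2\prox_J-\Id=N_2$. Hence \eqref{eq:admm} gives $2T-\Id=N_1N_2$, that is,
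\[
2F(z)=z-(Sz^{r-1}+h,\ z^0,\dots,z^{r-2}).
\]
The unique fixed point has every block equal to $\Lambda^{-1}h=(d,d-1,\dots,1)/(d+1)$. With $a=(1,2,\dots,d)$, its norm is $D=\sqrt r\,\norm a/(d+1)$.

\paragraph{2. Twist and error bound}
Let $M$ be the linear part of $F$. On an eigenvector of $S$ with eigenvalue $s$, the inverse $M^{-1}$ acts as the $r\times r$ matrix with entries
\[
2\Big(\frac{s}{1-s}+\mathbf 1_{\{j\le i\}}\Big).
\]
Its skew part has entries $\mathrm{sign}(i-j)$, so its norm is at most $r-1$. By Theorem~\ref{thm:global}, the twist is at most $r-1$. The entries of $M^{-1}$ are at most $2/(1-s)$, so $\norm{M^{-1}}\le2r(d+1)^2$.

\paragraph{3. Propagation}
Put $N=\Id-2M$ and $\hat h=(h,0,\dots,0)$. By induction, \eqref{eq:span} implies $z_k\in\Span\{N^i\hat h:0\le i<k\}$. The only non-zero block of $N^i\hat h$ is $S^{\lfloor i/r\rfloor}h$. Since $S$ is tridiagonal, every block of $z_k$ is supported on the first $\lceil k/r\rceil$ coordinates.

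\paragraph{4. Proof of (i)}
Take $r=\min\{k,\lfloor\kappa\rfloor+1\}$ and $d=\lceil k/r\rceil+1$. The blocks of $2F(z_k)$ sum to $\Lambda z_k^{r-1}-h$. Since $\Lambda a$ is a multiple of $e_d$, step 3 gives $\ip{a}{\Lambda z_k^{r-1}-h}=-1/4$. Therefore $\norm{F(z_k)}\ge1/(8\sqrt r\norm a)$. Using $\norm a^2\le(d+1)^3/3$ and $d+1\le4k/r$, we get
\[
\frac{\norm{F(z_k)}}{D}\ge\frac{d+1}{8r\norm a^2}\ge\frac{3}{8r(d+1)^2}\ge\frac{3r}{128k^2}.
\]
It remains to note that $r\ge\frac12\min\{k,1+\kappa\}$.

\paragraph{5. Proof of (ii)}
Take $r=1+\kappa$ and $d=2K$. Step 2 gives $\norm{M^{-1}}\le18rK^2=1/\mu$. For $k\le rK=\sqrt{(1+\kappa)/(18\mu)}$, the last $K$ coordinates of every block of $z_k$ vanish. Hence
\[
\frac{\norm{z_k-\zs}^2}{D^2}\ge\frac{\sum_{i\le K}i^2}{\sum_{i\le2K}i^2}=\frac{K+1}{2(4K+1)}\ge\frac18 .\qedhere
\]
\end{proof}

\section{Optimal acceleration for ADMM}\label{app:acc}

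\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Psi$ be given by Proposition~\ref{prop:pot}, so that $\Psi\ge0=\Psi(\zs)$. Recall that $\kappa\le\tau/8$. Within each phase, write $\Psi_j=\Psi(z_j)$.

\paragraph{1. One block}
Let $(z,v)=\mathrm{Block}(\bar z)$ and $e=z-\bar z+\tau v$. We claim that
\begin{equation}\label{eq:block}
\norm e\le\tfrac18\tau\norm v,\qquad \norm{z-\zs}\le\norm{\bar z-\zs}+\norm e .
\end{equation}
The block is Halpern's iteration for the contraction $G(u)=(2\bar z+\tau(2T(u)-u))/(\tau+2)$. Its fixed point $u^\star$ solves $u^\star+\tau F(u^\star)=\bar z$, and $z-G(z)=2e/(\tau+2)$. So Lemma~\ref{lem:halpern} gives $\norm e\le\norm{\bar z-u^\star}/10$.

Since $\Id+\tau F$ is $1$-strongly monotone, we have $\norm{z-u^\star}\le\norm e$ and $\norm{u^\star-\zs}\le\norm{\bar z-\zs}$. These two bounds give the second claim. The first of them also gives $\norm{\bar z-u^\star}\le\tau\norm v+2\norm e$, and the first claim follows.

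\paragraph{2. Phase I}
Put $A_j=\tau j(j+1)/4$ and $a_j=A_j-A_{j-1}=\tau j/2$. Then $A_j\bar z_j=A_{j-1}z_{j-1}+a_jq_{j-1}$ and $a_j^2\le\tau A_j$. Apply \eqref{eq:pot} at $z_j$, with $z'=z_{j-1}$ and weight $A_{j-1}$, and with $z'=\zs$ and weight $a_j$. For $E_j=A_j\Psi_j+\frac12\norm{q_j-\zs}^2$, this gives
\begin{align*}
E_j-E_{j-1}&\le A_j\ip{v_j}{z_j-\bar z_j}+\big(\kappa A_j+\tfrac12a_j^2\big)\norm{v_j}^2\\
&\le\big(-\tfrac78+\tfrac18+\tfrac12\big)\tau A_j\norm{v_j}^2=-\tfrac14\tau A_j\norm{v_j}^2 .
\end{align*}
As $E_0=D^2/2$, we obtain
\begin{equation}\label{eq:I}
\Psi_K\le\frac{2D^2}{\tau K^2},\qquad \norm{q_j-\zs}\le D,\qquad \sum_jj(j+1)\tau^2\norm{v_j}^2\le8D^2 .
\end{equation}
By Cauchy--Schwarz, $\sum_j\tau\norm{v_j}\le\sqrt8\,D$, so $\sum_j\norm{e_j}\le D$. Each $\bar z_j$ is a convex combination of $z_{j-1}$ and $q_{j-1}$. Induction with \eqref{eq:block} then gives $\norm{z_K-\zs}\le2D$.

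\paragraph{3. Phase II: the weights}
From now on the indices refer to Phase II, so $\Psi_0\le2D^2/(\tau K^2)$. We have $z_j=w_j+e_j$, with $e_0=0$. Put $\nu_j=K-j+16$ and
\[
\omega_j=\frac1{\nu_j(\nu_j+1)},\qquad \lambda_j=\frac1{16}-\frac1{\nu_j},\qquad \rho_j=\frac{\lambda_j}{\omega_{j+1}^2}.
\]
For $1\le j\le K$, direct computation gives
\[
\delta_j=\omega_{j+1}-\omega_j,\qquad \lambda_{j-1}=\lambda_j+\omega_j,\qquad \beta_j\omega_j=1+2\rho_j\delta_j,\qquad \rho_K=0,\qquad \omega_{j+1}\le\tfrac{17}{15}\omega_j .
\]
We also need two inequalities:
\begin{equation}\label{eq:weights}
\rho_j\delta_j^2=\frac{4\lambda_j}{(\nu_j+1)^2}\le\frac{\omega_j}{4},\qquad
\rho_j+\beta_j=\frac1{\omega_j}+\rho_j\frac{\omega_j+2\delta_j}{\omega_j}\le\frac1{\omega_j}+\frac{\lambda_j}{\omega_j^2}=\rho_{j-1}.
\end{equation}
The second uses $\omega_j(\omega_j+2\delta_j)\le\omega_{j+1}^2$.

\paragraph{4. Phase II: the residual}
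Apply \eqref{eq:pot} at $z_j$, with $z'=z_{j-1}$ and weight $\omega_j$, and with $z'=z_K$ and weight $\delta_j$. Summing over $1\le j\le K$ gives
\begin{equation}\label{eq:II}
\omega_1(\Psi_0-\Psi_K)\ge Q+\mathcal E-\kappa\sum_j\omega_{j+1}\norm{v_j}^2,
\end{equation}
where
\begin{align*}
Q&=\sum_j\big(\omega_j\ip{v_j}{w_{j-1}-w_j}+\delta_j\ip{v_j}{w_K-w_j}\big),\\
\mathcal E&=\sum_j\big(\omega_j\ip{v_j}{e_{j-1}-e_j}+\delta_j\ip{v_j}{e_K-e_j}\big).
\end{align*}
By \eqref{eq:block}, the inequality $2\norm{v_i}\norm{v_j}\le\norm{v_i}^2+\norm{v_j}^2$ and the bound $\sum_{j<K}\delta_j\le\omega_K$,
\[
|\mathcal E|\le\tfrac14\tau\sum_j\omega_{j+1}\norm{v_j}^2 .
\]
To bound $Q$, use $s_j=\sum_{i<j}\delta_iv_i$ and $w_{j-1}-w_j=\tau(v_j+\beta_js_j)$, together with
\begin{equation}\label{eq:s}
2\delta_j\ip{v_j}{s_j}=\norm{s_{j+1}}^2-\norm{s_j}^2-\delta_j^2\norm{v_j}^2 .
\end{equation}
Exchanging the order of summation, and then using $s_1=0$, $\rho_K=0$ and \eqref{eq:weights}, we find
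\begin{align*}
Q/\tau&=\sum_j\ip{v_j+\beta_js_j}{\omega_jv_j-s_j}
=\sum_j\big(\omega_j\norm{v_j}^2+2\rho_j\delta_j\ip{v_j}{s_j}-\beta_j\norm{s_j}^2\big)\\
&=\sum_j(\omega_j-\rho_j\delta_j^2)\norm{v_j}^2+\sum_{j\ge2}(\rho_{j-1}-\rho_j-\beta_j)\norm{s_j}^2
\ \ge\ \tfrac34\sum_j\omega_j\norm{v_j}^2 .
\end{align*}
Since $\frac34-\frac{17}{15}(\frac14+\frac18)\ge\frac14$, inequality \eqref{eq:II} yields $\omega_1\Psi_0\ge\frac14\tau\omega_K\norm{v_K}^2$. As $\omega_1/\omega_K\le272/K^2$,
\[
\norm{v_K}^2\le\frac{1088\,\Psi_0}{\tau K^2}\le\frac{2176\,D^2}{\tau^2K^4}\le\Big(\frac{47D}{\tau K^2}\Big)^2 .
\]

\paragraph{5. Phase II: the displacement}
The sequences $\beta_j$ and $\beta_j/\delta_j$ are decreasing, and
\[
\beta_j\delta_j=\frac2{\nu_j-1}+\frac{\nu_j-16}{2(\nu_j+1)}\le\frac12 .
\]
Sum \eqref{eq:pot} at $z_j$, with $z'=z_{j-1}$, over $j\le i$. The errors $e_j$ cost at most $\frac14\tau\sum_{j\le i}\norm{v_j}^2$. Using \eqref{eq:s} and summation by parts for the terms $\beta_j\ip{v_j}{s_j}$, we get
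\[
\Psi_0\ge\big(1-\tfrac18-\tfrac14-\tfrac14\big)\tau\sum_{j\le i}\norm{v_j}^2+\frac{\tau\beta_i}{2\delta_i}\norm{s_{i+1}}^2 .
\]
Hence, for all $j\le K$,
\[
\tau\norm{v_j}\le\sqrt{8\tau\Psi_0/3}\le2.4\,D/K,\qquad \tau\beta_j\norm{s_j}\le\sqrt{\tau\Psi_0}\le1.5\,D/K .
\]
It follows that $\norm{z_K-z_0}\le\sum_j\norm{w_j-w_{j-1}}+\norm{e_K}\le5D$. Together with step 2, this gives $\norm{\hat z-\zs}\le7D$.

\paragraph{6. A budget of $k$ evaluations}
Put $\tau=\lceil8\kappa\rceil+2$. Algorithm 1 uses at most $40\tau K$ evaluations. If $k\ge40\tau$, take $K=\lfloor k/(40\tau)\rfloor\ge k/(80\tau)$. The residual is then $O(\tau D/k^2)$, and $\tau/k^2\le1/k$.

If $k<40\tau$ or $\kappa=\infty$, apply Lemma~\ref{lem:halpern} to $2T-\Id$ instead. Its iterates stay within $D$ of $\zs$, and the residual is at most $D/k\le40\tau D/k^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:admm}]
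Compute $(x,y,\psi)$ from $\hat z$ by \eqref{eq:admm}. The bound on $v$ follows from Theorems~\ref{thm:admm} and~\ref{thm:upper}. Let $\Delta=R(x)+J(y)-R(x^\star)-J(y^\star)$. The saddle point inequality gives $\Delta\ge\ip{\psi^\star}{v}/\gamma$. The subgradients in \eqref{eq:kkt} give
\[
\Delta\le-\ip{\psi-v}{A(x-x^\star)}-\ip{\psi}{B(y-y^\star)}=\frac{\ip{\psi^\star}{v}+\ip{v}{T(\hat z)-\zs}}{\gamma}.
\]
Finally, $\norm{T(\hat z)-\zs}\le\norm{\hat z-\zs}\le7D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose that run $i=0,1,\dots$ starts at distance $D_i\le2^{-i}D$ from $\Fix T$, and that the same holds for the earlier runs. Apply Theorem~\ref{thm:upper} with the nearest fixed point. The output lies within $8D_i$ of the start of the run, and hence within $16D$ of $z_0$. So \eqref{eq:eb} applies to it, and
\[
D_{i+1}\le\frac{47D_i}{\mu\tau K^2}\le\frac{D_i}2 .
\]
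Each run costs at most $40\tau K\le400\sqrt{\tau/\mu}+40\tau$ evaluations. This is $O(\sqrt{(1+\kappa)/\mu})$ when $1+\kappa\le1/\mu$.
\end{proof}

\end{document}
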